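\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Dcal}{\mathcal{D}}
\newcommand{\Hcal}{\mathcal{H}}
\newcommand{\Lcal}{\mathcal{L}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\Xcal}{\mathcal{X}}
\newcommand{\Ycal}{\mathcal{Y}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Gal}{Gal}

\begin{document}
\title[Hilbert's tenth problem and the Fargues--Fontaine curve]{Hilbert's tenth problem for the function field of the Fargues--Fontaine curve}
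\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the function field of the Fargues--Fontaine curve over a $p$-adic field $k$, with $p$ odd. We show that the ring of integers is positive existentially interpretable in $K$, so that Hilbert's tenth problem for $K$ is undecidable. As in the open case of $\C(t)$, every conic over $K$ has a point, and the usual methods based on quadratic forms are not available. We recover multiplication from isogenies between Tate curves over the constant field instead. The main step is to prove that, for an explicit $t\in K$, certain twists of Tate curves have no more points over $K$ than over $k(t)$.
\end{abstract}

\maketitle

\section{Introduction and results}\label{SecIntro}

The purpose of this paper is to show that no algorithm decides the solvability of polynomial equations in the function field of the Fargues--Fontaine curve, when the residue characteristic is odd. We begin by recalling what this field is.

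Let $k$ be a finite extension of $\Q_p$, with valuation $v:k^\times\to\Z$, uniformizer $\pi$ and residue field $\F_r$. Let $F\supseteq\F_r$ be an algebraically closed field, complete for a non-trivial non-Archimedean absolute value. The ramified Witt vectors of $F$ give the ring $B^b$ of series $\sum_{n\gg-\infty}[a_n]\pi^n$ with bounded coefficients $a_n\in F$. It carries the multiplicative Gauss norms
$$
\Big|\sum_n[a_n]\pi^n\Big|_\rho=\max_n|a_n|\rho^n,\qquad 0<\rho<1.
$$
Let $B$ be the completion of $B^b$ for this family of norms, and let $\varphi$ be the continuous $k$-automorphism of $B$ with $\varphi([a])=[a^r]$. The \emph{Fargues--Fontaine curve} \cite{FF} is
$$
X=\Proj\bigoplus_{d\ge0}P_d,\qquad P_d=\{b\in B:\varphi(b)=\pi^db\}.
$$
Its function field $K$ consists of the quotients of two elements of the same $P_d$. For $k=\Q_p$ and $F=\C_p^\flat$, it is the fraction field of Fontaine's period ring $B_e=B_{\mathrm{cris}}^{\varphi=1}$.

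The scheme $X$ is not of finite type over $k$, but in many respects it is a $p$-adic counterpart of the Riemann sphere. It is regular of dimension one, its closed points have algebraically closed residue fields, and a divisor is principal exactly when it has degree zero. Hilbert's tenth problem for the function field $\C(t)$ of the Riemann sphere is one of the main open questions in the subject (see \cite{PZ}). Its counterpart for $X$ is the following.

\begin{problem}\label{ProblemMain}
Is there an algorithm that decides whether a polynomial equation, with coefficients in a given finitely generated subring of $K$, has a solution in $K$?
\end{problem}

We know of no earlier work on this field, even for its full first-order theory. Here are the closest results.

Hilbert's tenth problem is undecidable for $\R(t)$ by Denef \cite{Denef}, for $\F_r(t)$ with $r$ odd by Pheidas \cite{Pheidas}, and for $\C(t_1,t_2)$ by Kim and Roush \cite{KR92}. Kim and Roush \cite{KR95} also treated rational function fields over $p$-adic fields with $p$ odd, and Moret-Bailly \cite{MB} and Eisentr\"ager \cite{Eis} extended this to function fields of $p$-adic varieties. For transcendental functions, undecidability is known for rings of non-Archimedean entire functions \cite{LP,GP}, and Vidaux \cite{Vidaux} proved it for $p$-adic meromorphic functions in a language with a predicate for vanishing at the origin.

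The above proofs for function fields of characteristic zero use anisotropic quadratic forms to detect zeros and poles. This tool is missing over $K$. Indeed, the Brauer group of $K$ is trivial by work of Fargues \cite{Fargues}, so every quadratic form in three or more variables is isotropic, just as over $\C(t)$. Nevertheless, Problem \ref{ProblemMain} has a negative answer.

Assume from now on that $p$ is odd. Choose $a\in F$ with $0<|a|<1$, and $c\in\F_{r^2}^\times$ with $c^r=-c$. Put
\begin{equation}\label{Eqt}
\delta=[c^2]\in k,\qquad
t=\frac{\sum_{n\in\Z}[(ca)^{r^{-n}}]\pi^n}{\sum_{n\in\Z}[a^{r^{-n}}]\pi^n}\in K.
\end{equation}
Then $\delta$ is a root of unity which is not a square in $k$, and we will see that $t$ has a single simple pole.

\begin{theorem}\label{MainThm}
The ring $\Z$ is positive existentially interpretable in $K$ over the language $\{0,1,\delta,t,+,\cdot,=\}$. Hence there is no algorithm that decides whether a system of polynomial equations with coefficients in $\Z[\delta,t]$ has a solution in $K$. If $k=\Q_p$, coefficients in $\Z[t]$ suffice.

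The same formulas interpret $\Z$ in every field between $k(t)$ and $K$.
\end{theorem}

Since $t$ is not a square, the form $x^2-ty^2$ turns systems into single equations. For the full theory no parameters are needed.

\begin{corollary}\label{CorFO}
The first-order theory of $K$ in the language of rings is undecidable. The subset $\Z\subseteq K$ is first-order definable with the parameters $\delta$ and $t$.
\end{corollary}

Both statements are proved in Section \ref{SecInterp}. They depend on a rationality theorem. For $\beta,\sigma\in k^\times$ with $v(\beta)=1$ and $v(\sigma)>0$, consider the smooth projective curves
$$
C_\beta:\ y^2=f_\beta(T):=(1-T^2/\delta)(T^2-\beta^2),\qquad E_\sigma:\ y^2=x^3+x^2+\sigma.
$$
They are Tate curves over $k$, and we write $q(C_\beta)$ and $q(E_\sigma)$ for their periods.

\begin{theorem}\label{ThmRigid}
Every solution $(x,y)\in K^2$ of
\begin{equation}\label{EqTwist}
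f_\beta(t)\,y^2=x^3+x^2+\sigma
\end{equation}
lies in $k(t)^2$. There is a solution with $y\ne0$ if and only if $q(C_\beta)$ and $q(E_\sigma)$ are multiplicatively dependent.
\end{theorem}

This is proved in Section \ref{SecRigid}.

The argument runs as follows. A solution of \eqref{EqTwist} is a morphism to $E_\sigma$ from a double cover $Y$ of $X$. Tate's uniformization turns it into a multivalued analytic unit on $Y$, whose monodromy is a class in topological cohomology. The functions $t$ and $f_\beta$ are chosen so that the relevant cohomology group has rank one. Up to a multiple, the monodromy is then that of the projection $Y\to C_\beta$, and this forces the solution to be algebraic. Theorem \ref{ThmRigid} gives Diophantine access to very good approximations of the powers of a period $q(C_\beta)$. Comparing the powers of two nearby periods, we obtain multiplication on the value group of $k$. At no point do we define the order of a function at a point of $X$.

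Several ingredients have precedents. Twists such as \eqref{EqTwist} were introduced into the subject by Denef \cite{Denef}, and the congruence $(u^n-1)/(u-1)\equiv n \bmod (u-1)$ is a standard device (see \cite{PZ}). Sets of constants defined through isogenies have been considered for $\C(t)$, see Scanlon \cite{Scanlon}. Rationality theorems for a Pell equation over entire functions play the same role in \cite{LP,GP} as Theorem \ref{ThmRigid} does here, and the one in \cite{GP} is also proved by passing to analytic units.

\section{The Fargues--Fontaine curve}\label{SecCurve}

\subsection{The algebraic curve}

For $b\in F$ with $|b|<1$ let
$$
L(b)=\sum_{n\in\Z}[b^{r^{-n}}]\pi^n\in P_1.
$$
We use the following results of Fargues and Fontaine; see \cite[\S\S4.1--4.2, Th\'eor\`emes 6.2.1, 6.5.2 and 8.6.1]{FF}.

\begin{theorem}\label{ThmFF}
\begin{enumerate}
\item One has $P_0=k$ and $P_d=0$ for $d<0$. Every element of $P_1$ has the form $L(b)$. For $d\ge1$, every element of $P_d$ is a product of $d$ elements of $P_1$.
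\item The scheme $X$ is integral, Noetherian and regular of dimension one, and $H^0(X,\Ocal(d))=P_d$. A non-zero element of $P_1$ has exactly one zero, which is simple, and this identifies the closed points of $X$ with the $k$-lines in $P_1$. Giving each closed point degree one defines an isomorphism $\Pic X\to\Z$.
\item Every finite \'etale cover of $X$ comes from a finite \'etale $k$-algebra.
\end{enumerate}
\end{theorem}

In particular, an element of $K$ without poles lies in $k$, and $k$ is algebraically closed in $K$.

\subsection{The analytic curve}\label{SubAnalytic}

The ring $B$ is the ring of functions on an adic space $\Dcal$, and the adic curve is $\Xcal=\Dcal/\varphi^{\Z}$. It is quasi-compact and quasi-separated, and there is a morphism of locally ringed spaces $\Xcal\to X$.

\begin{theorem}\label{ThmGAGA}
\begin{enumerate}
\item \textup{(\cite{Kedlaya})} The space $\Xcal$ is covered by adic spectra of strongly Noetherian Tate rings.
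\item \textup{(\cite[Theorem 8.7.7]{KL}, \cite[Proposition II.2.7]{FS})} Pull-back is an equivalence between the categories of vector bundles on $X$ and on $\Xcal$.
\end{enumerate}
\end{theorem}

We also need two general facts. First, if $V$ is a $k$-variety, every $k$-morphism of locally ringed spaces from an adic space over $k$ to $V$ factors uniquely through the analytification $V^{\ad}$ \cite[Proposition 3.8]{Huber94}. Second, a quasi-compact and quasi-separated analytic adic space has a maximal Hausdorff quotient, its \emph{Berkovich space}. This space is compact, and its points are the points of rank one \cite[\S8.1]{Huber96}.

The Gauss norm $|\cdot|_\rho$ defines a point $x_\rho$ of $\Xcal$ above the generic point of $X$. Its completed residue field $\Hcal_\rho$ is the completion of the fraction field of $B^b$ for $|\cdot|_\rho$. As $|\varphi(b)|_{\rho^r}=|b|_\rho^r$, we have $x_{\rho^r}=x_\rho$. Letting $\rho$ run from some $\rho_1^r$ to $\rho_1$, we obtain a loop in the Berkovich space of $\Xcal$, which we call the \emph{Gauss loop}. Its monodromy in the cover $\Dcal\to\Xcal$ generates $\varphi^\Z$.

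\subsection{Initial forms}

Let $\kappa$ be the residue field of $F$. We attach to each non-zero $b=\sum[a_n]\pi^n\in B^b$ a Laurent polynomial $\ini_\rho(b)\in\kappa[z,z^{-1}]$, defined up to a factor in $\kappa^\times$. If $\rho\in|F^\times|$, fix $s\in F$ with $|s|=\rho$, take $s'\in F$ with $|s'|=|b|_\rho$, and put
$$
\ini_\rho(b)=\sum_n\overline{a_ns^n/s'}\;z^n.
$$
If $\rho\notin|F^\times|$, the maximum of $|a_n|\rho^n$ is attained at only one $n$, because $|F^\times|$ is divisible. In this case we put $\ini_\rho(b)=z^n$.

Addition of Witt vectors satisfies $\big|[a_1]+[a_2]-[a_1+a_2]\big|_\rho\le\rho\max(|a_1|,|a_2|)$. So initial forms behave as they do for Laurent series over $F$: they are multiplicative, and $\ini_\rho(b)=\ini_\rho(b')$ when $|b-b'|_\rho<|b|_\rho$. Thus we get a homomorphism
$$
\ini_\rho:\Hcal_\rho^\times\to\kappa(z)^\times/\kappa^\times .
$$
If $b$ is a square in $\Hcal_\rho$, then all zeros and poles of $\ini_\rho(b)$ have even order. For $b\in k^\times$ we have $\ini_\rho(b)=z^{v(b)}$.

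The logarithm of the norm of the $n$-th term of $L(b)$ is
\begin{equation}\label{EqConcave}
r^{-n}\log|b|+n\log\rho,
\end{equation}
which is a strictly concave function of $n$. Its maximum is attained at one integer or at two consecutive integers. By Theorem \ref{ThmFF}(1) we obtain:

\begin{lemma}\label{LemmaOneRoot}
If $0\ne\lambda\in P_1$, then $\ini_\rho(\lambda)$ has at most one zero in $\kappa^\times$, counted with multiplicity.
\end{lemma}

\subsection{The function $t$}

Write $L=L(a)$ and $L'=L(ca)$, so that $t=L'/L$. Let $L_0$ and $L_1$ be the sums of the terms of $L$ of even and of odd index. Put $\omega=[c]$. Then $\omega^2=\delta$, $\varphi(\omega)=-\omega$, and
$$
L=L_0+L_1,\qquad L'=\omega(L_0-L_1),\qquad \varphi(L_0)=\pi L_1,\qquad\varphi(L_1)=\pi L_0.
$$
At the radius where the terms of index $0$ and $1$ have the same norm, the initial forms of $L$ and $L'$ are $1+\gamma z$ and $1-\gamma z$ for some $\gamma\ne0$. Hence $L$ and $L'$ are linearly independent over $k$. They have no common zero, so $t$ is a morphism $X\to\PP^1_k$ with $t^*\Ocal(1)=\Ocal(1)$.

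We have $L_0L_1\in P_2$. Choose a factorization $4L_0L_1=\lambda_1\lambda_2$ with $\lambda_1,\lambda_2\in P_1$. Given $\beta\in k$ with $v(\beta)=1$, put $\lambda_3=L'-\beta L$ and $\lambda_4=L'+\beta L$. Then
\begin{equation}\label{EqFactor}
1-t^2/\delta=\frac{\lambda_1\lambda_2}{L^2},\qquad t^2-\beta^2=\frac{\lambda_3\lambda_4}{L^2}.
\end{equation}

\begin{lemma}\label{LemmaInitial}
\begin{enumerate}
\item For every $\rho$, the element $f_\beta(t)$ is not a square in $\Hcal_\rho$.
\item For $\rho_0=|a|^{(r-1/r)/2}$ there are $z_0\in\kappa^\times$ and $m_1,m_2\in\Z$ such that
\begin{gather*}
\ini_{\rho_0}(\lambda_1)=z^{m_1}(z-z_0),\qquad \ini_{\rho_0}(\lambda_2)=z^{m_2}(z+z_0),\\
\ini_{\rho_0}(\lambda_3)=\ini_{\rho_0}(\lambda_4)=\ini_{\rho_0}(L)=1.
\end{gather*}
\item The zeros of $\lambda_1,\dots,\lambda_4$ are four distinct points of $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|L'|_\rho=|L|_\rho$ and $|\beta|_\rho=\rho<1$, so $\ini_\rho(\lambda_3)=\ini_\rho(\lambda_4)=\ini_\rho(L')$. Only even powers of $z$ occur in $\ini_\rho(L_0)$, and only odd powers in $\ini_\rho(L_1)$. By \eqref{EqFactor}, $\ini_\rho(f_\beta(t))$ has odd order at $z=0$. This proves (1).

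At $\rho_0$ the terms of $L$ of index $-1$ and $1$ have the same norm. By the strict concavity of \eqref{EqConcave}, they dominate the other terms of odd index, and the term of index $0$ dominates all others. Therefore $L$, $L'$ and $L_0$ have initial form $1$, while $L_1$ has initial form $z^{-1}(z^2-z_0^2)$ for some $z_0\ne0$. By Lemma \ref{LemmaOneRoot}, one of the zeros $\pm z_0$ belongs to $\lambda_1$ and the other to $\lambda_2$. This proves (2).

Proportional elements of $P_1$ have initial forms that differ by a power of $z$. Since $z_0\ne-z_0$, part (2) leaves only the pair $\lambda_3,\lambda_4$ to be considered. These two are not proportional because $L$ and $L'$ are independent. This proves (3).
\end{proof}

\section{Points on twists of Tate curves}\label{SecRigid}

\subsection{Tate curves}\label{SubTate}

General references are \cite[Chapter V]{Silverman} and \cite[\S5.1]{FvdP}. An elliptic curve $E$ over $k$ with split multiplicative reduction satisfies $E^{\ad}=\G_m^{\ad}/q^\Z$, where the period $q=q(E)\in k$ is given by a series $q=j^{-1}+744j^{-2}+\cdots$ with integer coefficients. Two such curves are isogenous over $k$ if and only if their periods are multiplicatively dependent. If $q^d=q'^{\,n}$ with $d\neq0$, an isogeny is induced by $u\mapsto u^d$.

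We take $(\beta,0)$ as the origin of $C_\beta$, so that $(T,y)\mapsto(T,-y)$ is multiplication by $-1$. The reductions $y^2=T^2(1-T^2/\delta)$ of $C_\beta$ and $y^2=x^2(x+1)$ of $E_\sigma$ are irreducible with one split node. The $j$-invariants are
$$
j(C_\beta)=\frac{16(1+14s+s^2)^3}{s(1-s)^4}\quad(s=\beta^2/\delta),\qquad j(E_\sigma)=\frac{-256}{\sigma(4+27\sigma)}.
$$
It follows that
\begin{equation}\label{EqPeriods}
q(C_\beta)=\frac{s}{16}\,U_1(s),\qquad q(E_\sigma)=-\frac{\sigma}{64}\,U_2(\sigma),
\end{equation}
where $U_1,U_2$ are power series over $\Z[1/2]$ with constant term $1$. In particular $v(q(C_\beta))=2$. Both series in \eqref{EqPeriods} are invertible for composition over $\Z[1/2]$, so they define isometric bijections of the maximal ideal of the valuation ring of $k$.

The uniformization of a Tate curve $E$ is a topological $\Z$-torsor. It comes from the Berkovich space of $E$, where it defines a class $\theta_E$ in $H^1(\,\cdot\,,\Z)$. More generally, let $\theta$ be such a class on the Berkovich space of an adic space over $k$, and let $\gamma\in k^\times$. Pushing out along $\Z\to\Ocal^\times$, $1\mapsto\gamma$, gives a line bundle $\Lcal(\gamma,\theta)$ on the adic space. Its isomorphism class is bilinear in $(\gamma,\theta)$ and compatible with pull-back.

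\begin{lemma}\label{LemmaTate}
The bundle $\Lcal(q(E),\theta_E)$ is trivial. If $\Lcal(\gamma,\theta_E)$ has a non-zero section, then $\gamma\in q(E)^\Z$.
\end{lemma}

\begin{proof}
Let $q=q(E)$. With the appropriate sign convention for $\theta_E$, the sections of $\Lcal(\gamma,\theta_E)$ are the analytic functions $g=\sum g_nu^n$ on $\G_m$ with $g(qu)=\gamma g(u)$. For $\gamma=q$, the function $u$ is a section without zeros. In general, $g_n\ne0$ implies $\gamma=q^n$.
\end{proof}

\subsection{A double cover of the curve}

For the rest of this section, fix $\beta$ and write $C=C_\beta$ and $f=f_\beta(t)$. Using the morphisms $t:X\to\PP^1$ and $T:C\to\PP^1$, define
$$
Y=X\times_{\PP^1}C,\qquad \Ycal=\Xcal\times_{\PP^{1,\ad}}C^{\ad}.
$$
These are double covers of $X$ and $\Xcal$, with structure algebra $\Ocal\oplus\Ocal(-2)$. We write $\iota$ for the covering involution and $\pr$ for the projection to $C$.

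By \eqref{EqFactor} and Lemma \ref{LemmaInitial}(3), the branch divisor of $Y\to X$ consists of four distinct points. Hence $Y$ is integral and regular, with function field $K(\sqrt f)$. Theorem \ref{ThmGAGA} passes to this finite flat cover, since modules on the cover are modules over its structure algebra. In particular
\begin{equation}\label{EqH0}
H^0(\Ycal,\Ocal)=H^0(Y,\Ocal)=P_0\oplus P_{-2}=k.
\end{equation}

\begin{lemma}\label{LemmaSections}
Let $V$ be a vector bundle on $C$. If $\pr^*V$ has a non-zero section on $Y$ or on $\Ycal$, then $V$ has a non-zero section on $C$.
\end{lemma}

\begin{proof}
Write $T_*V=\bigoplus_i\Ocal(d_i)$ on $\PP^1$. As $T$ is finite and flat, the direct image of $\pr^*V$ on $X$, or on $\Xcal$, is $t^*T_*V=\bigoplus_i\Ocal(d_i)$. Its space of sections is $\bigoplus_iP_{d_i}$. If this is not zero, then some $d_i$ is non-negative, and $H^0(C,V)=H^0(\PP^1,T_*V)\ne0$.
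\end{proof}

\subsection{Topological covers}

Let $S$ be the Berkovich space of $\Ycal$. It is connected by \eqref{EqH0}. It is also locally connected. Indeed, $\Ycal$ has a basis of affinoid open sets with Noetherian rings of functions. Each of these has finitely many idempotents, hence finitely many connected components. So $\Ycal$ is locally connected, and this property passes to quotients.

We are interested in the group
$$
H^-=\{\theta\in H^1(S,\Z):\iota^*\theta=-\theta\}.
$$

\begin{lemma}\label{LemmaMod2}
The image of $H^-$ in $H^1(S,\Z/2)$ has at most two elements.
\end{lemma}

\begin{proof}
A class in $H^1(S,\Z/2)$ defines a locally trivial double cover of $\Ycal$, that is, a line bundle with a trivialization of its square. By Theorem \ref{ThmGAGA}(2) it comes from an \'etale double cover $Y'\to Y$. Passing to the generic point gives a homomorphism
$$
\chi:H^1(S,\Z/2)\to K(\sqrt f)^\times/K(\sqrt f)^{\times2}.
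$$
It is injective. Indeed, if $Y'$ is generically split then it is split, because $Y$ is normal. The resulting continuous section over $\Ycal$ factors through the Hausdorff quotient $S$.

Let $\theta\in H^-$ have non-zero reduction $\bar\theta$. We claim that
\begin{equation}\label{EqClaim}
\chi(\bar\theta)\ \text{ lies in the subgroup generated by $\delta$ and $t^2-\beta^2$.}
\end{equation}
As $\bar\theta$ is invariant under $\iota$, the function field of $Y'$ is Galois of degree $4$ over $K$. The inertia group at a branch point of $Y\to X$ has order $2$ and maps onto $\Gal(K(\sqrt f)/K)$, so the Galois group is $(\Z/2)^2$. Thus $\chi(\bar\theta)$ is represented by some $h\in K^\times$. The cover is trivial near a point above $x_{\rho_0}$, so $h$ is a square in $\Hcal_{\rho_0}(\sqrt f)$. After replacing $h$ by $hf$ if necessary, $h$ is a square in $\Hcal_{\rho_0}$.

Since $Y'\to Y$ is \'etale, $h$ has even order away from the four branch points. By Theorem \ref{ThmFF}(2), after multiplying $h$ by a square we have
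$$
h=h_0\prod_{i=1}^4(\lambda_i/L)^{e_i},\qquad h_0\in k^\times,\quad e_i\in\{0,1\},\quad \sum_ie_i\text{ even}.
$$
Now $\ini_{\rho_0}(h)$ has even order everywhere, and we apply Lemma \ref{LemmaInitial}(2). The orders at $\pm z_0$ give $e_1=e_2=0$, and hence $e_3=e_4$. The order at $0$ then shows that $v(h_0)$ is even, so $h_0$ is $1$ or $\delta$ up to a square. This proves \eqref{EqClaim}.

The group in \eqref{EqClaim} has at most four elements. It therefore suffices to show that $\delta$ is not the image of an element of $H^-$.

By Lemma \ref{LemmaInitial}(1), exactly one point of $S$ lies above each $x_\rho$. The pull-back of $S$ along the Gauss loop is thus a compact space mapping bijectively, hence homeomorphically, onto a circle. So the Gauss loop lifts to a loop in $S$ which is fixed pointwise by $\iota$. On this loop, the monodromy of a class in $H^-$ equals its own negative, and therefore vanishes. On the other hand, $\omega^2=\delta$ and $\varphi(\omega)=-\omega$. Hence the cover of $\Xcal$ defined by $\sqrt\delta$ is the topological cover $\Dcal/\varphi^{2\Z}$, which has non-trivial monodromy along the Gauss loop. As $\chi$ is injective, the lemma follows.
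\end{proof}

\begin{lemma}\label{LemmaRank}
The group $H^-$ is torsion-free of rank at most one.
\end{lemma}

\begin{proof}
The group $H^1(S,\Z)$ is torsion-free, because $H^0(S,\Z)\to H^0(S,\Z/n)$ is onto for every $n$. Suppose that $\theta_1,\theta_2\in H^-$ are linearly independent. Together they define a $\Z^2$-torsor on $S$. Since $S$ is connected and locally connected, a connected component of this torsor is a torsor under its stabilizer $\Gamma\subseteq\Z^2$. As the component is connected, push-out gives an injection $\mathrm{Hom}(\Gamma,G)\to H^1(S,G)$ for every abelian group $G$.

The classes $\theta_1,\theta_2$ come from the two coordinate functions on $\Gamma$, so $\Gamma$ has rank two. Every class coming from $\mathrm{Hom}(\Gamma,\Z)$ has a non-zero multiple in $\Z\theta_1+\Z\theta_2$, and hence lies in $H^-$. These classes reduce to the four elements of $\mathrm{Hom}(\Gamma,\Z/2)$, which contradicts Lemma \ref{LemmaMod2}.
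\end{proof}

\subsection{Proof of Theorem \ref{ThmRigid}}

Write $E=E_\sigma$, $q=q(C)$ and $q'=q(E)$. As $Y$ is regular of dimension one and $E$ is proper, every point $Q\in E(K(\sqrt f))$ extends to a morphism $Y\to E$. This induces a morphism $\Ycal\to E^{\ad}$ and a class
$$
\theta(Q)=Q^*\theta_E\in H^1(S,\Z).
$$
The map $Q\mapsto\theta(Q)$ is additive, because the uniformization is an extension of groups. If $\theta(Q)=0$, then $Q$ lifts to a morphism $\Ycal\to\G_m^{\ad}$, which is constant by \eqref{EqH0}. Since $\Ycal$ has points above the generic point of $Y$, we conclude that
\begin{equation}\label{EqKernel}
\theta(Q)=0\quad\text{implies}\quad Q\in E(k).
\end{equation}

Put $\theta_0=\pr^*\theta_C$. It lies in $H^-$, because $\pr\circ\iota=-\pr$. The bundles $\Lcal(\gamma,\theta_C)$ are algebraic by rigid GAGA on $C$, so Lemmas \ref{LemmaSections} and \ref{LemmaTate} give
\begin{equation}\label{EqPeriodTest}
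\Lcal(\gamma,\theta_0)\text{ is trivial}\quad\text{implies}\quad\gamma\in q^\Z.
\end{equation}
In particular $\theta_0\ne0$.

Let $(x,y)\in K^2$ be a solution of \eqref{EqTwist}. If $y=0$, then $x$ is algebraic over $k$ and so $x\in k$. Assume that $y\ne0$, and let $Q=(x,y\sqrt f)$. Then $\iota Q=-Q$ and $Q\notin E(k)$. Hence $\theta(Q)$ is a non-zero element of $H^-$. By Lemma \ref{LemmaRank} there are non-zero integers $m,n$ with
$$
m\,\theta(Q)=n\,\theta_0.
$$
The bundle $\Lcal(q',\theta(Q))$ is trivial by Lemma \ref{LemmaTate}. So is its $m$-th power, which is $\Lcal(q'^{\,n},\theta_0)$. By \eqref{EqPeriodTest} we get $q'^{\,n}=q^d$ for some integer $d$, necessarily non-zero. Thus the periods are multiplicatively dependent.

Let $\psi:C\to E$ be the isogeny induced by $u\mapsto u^d$. Then $\psi^*\theta_E=n\theta_C$, so $\theta(mQ-\psi\circ\pr)=0$. By \eqref{EqKernel}, $mQ=\psi_1\circ\pr$ for a translate $\psi_1:C\to E$ of $\psi$. Pull back the multiplication map $[m]:E\to E$ along $\psi_1$. The point $Q$ lifts $\pr$ to this finite \'etale cover of $C$, and the lift lands in a connected component $C'$. The field $H^0(C',\Ocal)$ embeds in $H^0(Y,\Ocal)=k$. So the trace-zero part $V$ of the structure algebra of $C'\to C$ has no non-zero section.

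If $C'\to C$ had degree greater than one, then $C'\times_CY$ would be disconnected, because it has a section over $Y$. A non-trivial idempotent would then give a non-zero section of $\pr^*V$, against Lemma \ref{LemmaSections}. Hence $C'=C$, and $Q$ factors through $\pr$. It follows that $x$ and $y$ lie in $k(t,\sqrt f)\cap K=k(t)$.

Conversely, if $q$ and $q'$ are multiplicatively dependent, there is an isogeny $C\to E$ over $k$. It commutes with $-1$, so it has the form $(T,y)\mapsto(x_1(T),y\,y_1(T))$ with $x_1,y_1\in k(T)$ and $y_1\ne0$. Then $(x_1(t),y_1(t))$ solves \eqref{EqTwist}. \qed

\section{Interpretation of the integers}\label{SecInterp}

\subsection{Outline of the proof of Theorem \ref{MainThm}}

Fix a field $K'$ with $k(t)\subseteq K'\subseteq K$. We call a set \emph{Diophantine} if it is positive existentially definable in $K'$ with the parameters $\delta$ and $t$. None of the formulas below depends on $K'$. We will interpret $\Z$ through the surjection $v:k^\times\to\Z$, in three steps.
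\begin{itemize}
\item[Step 1.] We define $k$ and its valuation ring.
\item[Step 2.] We use Theorem \ref{ThmRigid} to approximate the powers of a period.
\item[Step 3.] We define multiplication on the value group.
\end{itemize}

\subsection{Step 1}

\begin{lemma}\label{LemmaConstants}
The field $k$ and its valuation ring are Diophantine.
\end{lemma}

\begin{proof}
Let $A$ be the elliptic curve $y^2=x^3+1$. We first show that $A(K)=A(k)$. The torsion subgroup of $A(k)$ is finite, so there is a prime $\ell\ne p$ with $A(k)[\ell]=0$. Local duality and the local Euler characteristic formula \cite[II.5]{Serre} give $H^1(k,A[\ell])=0$. By Theorem \ref{ThmFF}(3), every $A[\ell]$-torsor over $X$ is trivial. Therefore the group $A(K)=A(X)$ is $\ell$-divisible.

On $x$-coordinates, multiplication by $\ell$ is a rational function of degree $\ell^2$ over $k$, so it multiplies the number of poles by $\ell^2$. Hence the number of poles of the $x$-coordinate of an affine point of $A(K)$ is divisible by every power of $\ell$. This number is zero, and the point lies in $A(k)$.

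By Hensel's lemma, every $x\in k$ with $v(x)>0$ is the $x$-coordinate of a point of $A(k)$. Thus $k$ is the set of quotients $x_1/x_2$ of $x$-coordinates of affine points of $A(K')$ with $x_2\ne0$. This set is Diophantine, since a non-zero element is one that has an inverse.

Finally, fix an integer $n>v(p)$ which is prime to $p$. For $x\in k$, we have $v(x)\ge0$ if and only if $1+px^n$ is an $n$-th power in $k$. One implication is Hensel's lemma. For the other, if $v(x)<0$ then $v(1+px^n)=v(p)+nv(x)$ is not divisible by $n$.
\end{proof}

It follows that equality, order and addition on $\Z$ pull back under $v$ to Diophantine relations on $k^\times$. So does the constant $1$, since $v(x)=1$ means $v(x^{v(p)})=v(p)$. We may therefore use existentially quantified integer variables, subject to linear equations and inequalities, and compare them with valuations of elements of $k$.

\subsection{Step 2}

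Let $\beta\in k$ with $v(\beta)=1$, and let $n\ge1$. We say that $\sigma\in k$ has \emph{level $n$ for $\beta$} if $v(\sigma)=2n$ and \eqref{EqTwist} has a solution in $K'$ with $y\ne0$. By Step 1, this is a Diophantine condition on $(\beta,\sigma,n)$. Let $w$ be the number of roots of unity in $k$, which is even.

\begin{lemma}\label{LemmaLevel}
For all $\beta$ and $n$ as above, there is an element of level $n$ for $\beta$. Every such element $\sigma$ satisfies
$$
\sigma^w=64^w\,q(C_\beta)^{wn}\,(1+\eta)\qquad\text{with }v(\eta)\ge2n.
$$
\end{lemma}

\begin{proof}
By \eqref{EqPeriods} there is $\sigma$ with $q(E_\sigma)=q(C_\beta)^n$. It has level $n$ by Theorem \ref{ThmRigid}.

Conversely, let $\sigma$ have level $n$. By the same theorem, the periods $q(E_\sigma)$ and $q(C_\beta)$ are multiplicatively dependent. Their valuations are $2n$ and $2$, so $q(E_\sigma)/q(C_\beta)^n$ is a root of unity in $k$. Hence $q(E_\sigma)^w=q(C_\beta)^{wn}$, and the second formula in \eqref{EqPeriods} gives the result.
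\end{proof}

\subsection{Step 3 and conclusion of the proof}

The precision in Lemma \ref{LemmaLevel} grows with the level. Comparing the levels $N+n$ and $N$ therefore approximates an $n$-th power as well as we wish.

Let $N\ge1$ and $v(\beta)=v(\beta')=1$. For $n\ge0$, let $D_n(N,\beta,\beta')$ be the set of all elements
$$
\left(\frac{\sigma_1\,\sigma_0'}{\sigma_0\,\sigma_1'}\right)^{w}-1,
$$
where $\sigma_0,\sigma_1$ have levels $N,N+n$ for $\beta$, and $\sigma_0',\sigma_1'$ have levels $N,N+n$ for $\beta'$. Membership in this set is Diophantine in all the variables. Put
$$
u=\big(q(C_\beta)/q(C_{\beta'})\big)^w,
$$
which is a unit. By Lemma \ref{LemmaLevel}, $D_n(N,\beta,\beta')$ is non-empty, and its elements are congruent to $u^n-1$ modulo $\pi^{2N}$. In particular, an element of $D_1(N,\beta,\beta')$ has valuation $N$ if and only if $v(u-1)=N$. In that case the binomial theorem gives
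\begin{equation}\label{EqLinear}
\varepsilon\equiv n(u-1)\pmod{\pi^{2N}}\qquad\text{for all }\varepsilon\in D_n(N,\beta,\beta').
\end{equation}

Moreover, $v(u-1)$ takes arbitrarily large finite values. Indeed, let $\beta'$ tend to $\beta$ with $\beta'\ne\pm\beta$. By \eqref{EqPeriods}, the quotient of the periods tends to $1$ and is different from $1$, so eventually it is not a root of unity.

\begin{lemma}\label{LemmaMult}
Let $n_1,n_2,n_3\ge0$ be integers. Then $n_1n_2=n_3$ if and only if there are an integer $N>v(p)(n_1+n_2+n_3)$, elements $\beta,\beta'\in k$ of valuation $1$, and elements
$$
\varepsilon\in D_1(N,\beta,\beta'),\qquad\varepsilon_i\in D_{n_i}(N,\beta,\beta')\quad(i=1,2,3)
$$
such that
$$
v(\varepsilon)=N\qquad\text{and}\qquad v(\varepsilon_1\varepsilon_2-\varepsilon_3\varepsilon)\ge3N.
$$
\end{lemma}

\begin{proof}
The condition $v(\varepsilon)=N$ says that $v(u-1)=N$. By the preceding remarks, it can be met with $N$ as large as required. When it holds, \eqref{EqLinear} gives
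$$
\varepsilon_1\varepsilon_2-\varepsilon_3\varepsilon\equiv(n_1n_2-n_3)(u-1)^2\pmod{\pi^{3N}}.
$$
So the last condition is equivalent to $v(n_1n_2-n_3)\ge N$. A non-zero integer of valuation at least $N$ has absolute value at least $p^{N/v(p)}$, whereas
$$
|n_1n_2-n_3|<(n_1+1)(n_2+1)(n_3+1)\le2^{n_1+n_2+n_3}<p^{N/v(p)}.
$$
Thus the last condition holds if and only if $n_1n_2=n_3$.
\end{proof}

The condition in Lemma \ref{LemmaMult} is Diophantine. A disjunction over the signs extends it to all integers. Together with Step 1, this shows that $v:k^\times\to\Z$ is a positive existential interpretation of the ring $\Z$ in $K'$. Undecidability follows from the theorem of Davis, Putnam, Robinson and Matiyasevich \cite{Mat}.

If $k=\Q_p$, choose an integer $d$ congruent to $\delta$ modulo $p$. Then $\delta$ is the only $x\in k$ with $x^{p-1}=1$ and $v(x-d)>0$. The formulas of Step 1 use no parameters, so $\delta$ can be removed from the language. This proves Theorem \ref{MainThm}. \qed

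\begin{proof}[Proof of Corollary \ref{CorFO}]
A structure that interprets a model of Robinson's arithmetic with parameters has an undecidable theory without parameters \cite{TMR}. This gives the first assertion.

For the second, consider the set of $x\in k$ with $v(x)\ge0$ for which there is an integer $n\ge0$ with the following property. For arbitrarily large $N$ there are $\beta,\beta'$ of valuation $1$, $\varepsilon\in D_1(N,\beta,\beta')$ and $\varepsilon'\in D_n(N,\beta,\beta')$ with $v(\varepsilon)=N$ and $v(x\varepsilon-\varepsilon')\ge2N$. This set is first-order definable. By \eqref{EqLinear}, the property says that $v(x-n)\ge N$ for arbitrarily large $N$, that is, $x=n$. So the set is $\N$.
\end{proof}

\section{Open problems}\label{SecOpen}

\subsection{Residue characteristic two}

Our proof does not cover $p=2$. Lemma \ref{LemmaMod2} detects double covers by means of initial forms, and this relies on their ramification being tame.

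\begin{problem}
Is Hilbert's tenth problem for the function field of the Fargues--Fontaine curve undecidable when $p=2$?
\end{problem}

\subsection{Equations with rational coefficients}

An equation over $\Q$ is solvable in $k(t)$ if and only if it is solvable in $k$, and this is decidable. The field $K$ behaves differently, since every conic over $\Q$ has a point in $K$. Our formulas make essential use of the parameter $t$, so they leave the following question open.

\begin{problem}
Is there an algorithm that decides whether a variety over $\Q$ has a point in $K$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Denef} J. Denef, \emph{The Diophantine problem for polynomial rings and fields of rational functions}. Trans. Amer. Math. Soc. 242 (1978), 391--399.

\bibitem{Eis} K. Eisentr\"ager, \emph{Hilbert's tenth problem for function fields of varieties over number fields and $p$-adic fields}. J. Algebra 310 (2007), 775--792.

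\bibitem{Fargues} L. Fargues, \emph{$G$-torseurs en th\'eorie de Hodge $p$-adique}. Compos. Math. 156 (2020), 2076--2110.

\bibitem{FF} L. Fargues, J.-M. Fontaine, \emph{Courbes et fibr\'es vectoriels en th\'eorie de Hodge $p$-adique}. Ast\'erisque 406 (2018).

\bibitem{FS} L. Fargues, P. Scholze, \emph{Geometrization of the local Langlands correspondence}. arXiv:2102.13459.

\bibitem{FvdP} J. Fresnel, M. van der Put, \emph{Rigid analytic geometry and its applications}. Progress in Mathematics 218, Birkh\"auser, 2004.

\bibitem{GP} N. Garcia-Fritz, H. Pasten, \emph{Uniform positive existential interpretation of the integers in rings of entire functions of positive characteristic}. J. Number Theory 156 (2015), 368--393.

\bibitem{Huber94} R. Huber, \emph{A generalization of formal schemes and rigid analytic varieties}. Math. Z. 217 (1994), 513--551.

\bibitem{Huber96} R. Huber, \emph{\'Etale cohomology of rigid analytic varieties and adic spaces}. Aspects of Mathematics E30, Vieweg, 1996.

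\bibitem{Kedlaya} K. Kedlaya, \emph{Noetherian properties of Fargues--Fontaine curves}. Int. Math. Res. Not. (2016), no. 8, 2544--2567.

\bibitem{KL} K. Kedlaya, R. Liu, \emph{Relative $p$-adic Hodge theory: foundations}. Ast\'erisque 371 (2015).

\bibitem{KR92} K. H. Kim, F. W. Roush, \emph{Diophantine undecidability of $\C(t_1,t_2)$}. J. Algebra 150 (1992), 35--44.

\bibitem{KR95} K. H. Kim, F. W. Roush, \emph{Diophantine unsolvability over $p$-adic function fields}. J. Algebra 176 (1995), 83--110.

\bibitem{LP} L. Lipshitz, T. Pheidas, \emph{An analogue of Hilbert's tenth problem for $p$-adic entire functions}. J. Symbolic Logic 60 (1995), 1301--1309.

\bibitem{Mat} Yu. Matiyasevich, \emph{The Diophantineness of enumerable sets}. Dokl. Akad. Nauk SSSR 191 (1970), 279--282.

\bibitem{MB} L. Moret-Bailly, \emph{Elliptic curves and Hilbert's tenth problem for algebraic function fields over real and $p$-adic fields}. J. Reine Angew. Math. 587 (2005), 77--143.

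\bibitem{Pheidas} T. Pheidas, \emph{Hilbert's tenth problem for fields of rational functions over finite fields}. Invent. Math. 103 (1991), 1--8.

\bibitem{PZ} T. Pheidas, K. Zahidi, \emph{Undecidability of existential theories of rings and fields: a survey}. Contemp. Math. 270, Amer. Math. Soc., 2000, 49--105.

\bibitem{Scanlon} T. Scanlon, \emph{Decidability of some complicated structures definable in $\C(t)$}. Preprint, 2025.

\bibitem{Serre} J.-P. Serre, \emph{Galois cohomology}. Springer, 1997.

\bibitem{Silverman} J. Silverman, \emph{Advanced topics in the arithmetic of elliptic curves}. Graduate Texts in Mathematics 151, Springer, 1994.

\bibitem{TMR} A. Tarski, A. Mostowski, R. M. Robinson, \emph{Undecidable theories}. North-Holland, 1953.

\bibitem{Vidaux} X. Vidaux, \emph{An analogue of Hilbert's 10th problem for fields of meromorphic functions over non-Archimedean valued fields}. J. Number Theory 101 (2003), 48--73.

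\end{thebibliography}
\end{document}
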